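\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\h}{\mathcal{H}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\arsinh}{arsinh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
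\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral triples and $K$-homology]{Spectral triples in every $K$-homology class for hyperbolic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $K$-homology class of the stable algebra of an irreducible Smale space is shown to contain a finitely summable spectral triple. Its spectral dimension is computed from the topological entropy and the growth rate of the index pairing, and is the least possible for shifts of finite type whenever that pairing is non-zero. Every $K$-homology class of the stable Ruelle algebra is shown to contain a $\theta$-summable spectral triple and a finitely summable twisted one, both of which recover the entropy.
\end{abstract}

\maketitle

\section{Introduction}

A spectral triple $(A,H,D)$ carries two kinds of information about a $C^*$-algebra $A$. The growth of the spectrum of $D$ determines a dimension, while the sign of $D$ determines a class in the $K$-homology $K^*(A)$, and so an index pairing with $K$-theory \cite{Con}. For the Dirac operator of a closed spin manifold these are the usual dimension and the fundamental class. In this paper we construct spectral triples for hyperbolic dynamical systems in which the class is prescribed arbitrarily and the dimension is computed from the dynamics.

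The systems in question are Ruelle's Smale spaces \cite{Rue}. Informally, a homeomorphism $\varphi$ of a compact metric space $X$ is a Smale space if $X$ is locally the product of a set that $\varphi$ contracts and a set that $\varphi^{-1}$ contracts, in both cases by at least a fixed factor $\lambda>1$. Shifts of finite type and basic sets of Axiom A diffeomorphisms are examples. Stable and unstable equivalence give $C^*$-algebras $S$ and $U$, each with an automorphism $\alpha$ induced by $\varphi$. The crossed products $R^s$ and $R^u$ are the Ruelle algebras \cite{Put,PS}.

Whittaker \cite{Whi} introduced a function $\omega$ measuring the time that a point takes to arrive near a fixed set of periodic points. He proved that multiplication by $\omega$ gives a $\theta$-summable spectral triple on $S$ and on $R^s$. His main theorem is that $\lambda^\omega$ gives a spectral triple on $S$ of dimension $h/\log\lambda$, where $h$ is the topological entropy. These operators are locally bounded below, so they represent the zero class. He asked whether $\lambda^\omega$ also works for $R^s$. Since $R^s$ is purely infinite, Connes' tracial obstruction \cite{Con} stands in the way of any finitely summable triple there.

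Non-trivial classes have since been studied mainly on the Ruelle algebras, which are Spanier--Whitehead dual to each other by a theorem of Kaminker, Putnam and Whittaker \cite{KPW}. Unbounded cycles were constructed for Cuntz--Krieger algebras in \cite{GM} and for certain Wieler solenoids in \cite{DGMW}. For general irreducible Smale spaces, Gerontogiannis \cite{Ger} represented every class in $K^*(R^s)$ by a finitely summable \emph{bounded} Fredholm module, and \cite{GWZ} gives a $\theta$-summable bounded module for the duality class. The stable algebra need not have a dual, and its $K$-homology can be uncountable. The problem of finding finitely summable \emph{unbounded} cycles in all classes of a $C^*$-algebra is studied in \cite{DGL}, where it is solved for actions of finitely generated nilpotent groups on finite complexes.

We solve this problem for the stable algebra of every irreducible Smale space. For $\xi\in K^*(S)$ put
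\begin{equation}\label{gamma}
\gamma(\xi)=\sup_{x\in K_*(S)}\ \limsup_{n\to+\infty}\frac1n\log^+|\langle\xi,\alpha_*^{-n}x\rangle| .
\end{equation}
Our main result, Theorem \ref{main}, is that $\xi$ is represented by a spectral triple of spectral dimension exactly
\[
\frac{h+\gamma(\xi)}{\log\lambda}.
\]
One dense algebra of Lipschitz functions serves for all $\xi$, and $\gamma$ is bounded on $K^*(S)$. Whittaker's dimension is obtained whenever the index pairing is zero or $\alpha$-invariant. The extra term cannot be dropped. Theorem \ref{lower} gives a lower bound for all spectral triples over the same algebra, and for shifts of finite type it matches the displayed value for every class with non-zero index pairing.

On the Ruelle algebra, Theorem \ref{ruelle} represents every class by a spectral triple whose heat operator $e^{-t|D|}$ is locally trace class exactly when $t>h$. It also gives a twisted spectral triple of dimension $h/\log\lambda$ in every class, and no smaller dimension is possible with this twist.

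All of our Dirac operators come from operators $L^{1/2}FL^{1/2}$, where $L$ is a modification of $\lambda^\omega$ and $F$ is assembled from translates of elements of $U$. For $R^s$, the operator $F$ is obtained by compressing the duality of \cite{KPW} to Whittaker's Hilbert space. For $S$, we adapt one half of the proof in \cite{KPW} to allow coefficients, which produces an $F$ involving a sequence of matrices. An algebraic argument then reduces the size of these matrices to about $e^{\gamma(\xi)n}$ at time $n$.

\section{Smale Spaces}

Throughout, $(X,d,\varphi)$ is an infinite irreducible Smale space, with constants $\ep_X>0$ and $\lambda>1$ and entropy $h>0$. We follow the conventions of \cite{Put,Whi}. In particular, the bracket $[x,y]$ lies in the local stable set of $x$ and the local unstable set of $y$. The letters $C$ and $c$ denote positive constants which may change from line to line.

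Fix $\ep>0$ so small that two points whose forward (backward) orbits stay within $4\ep$ lie in one local stable (unstable) set. Thus
\begin{equation}\label{contract}
\sup_{j\le n}d(\varphi^jx,\varphi^jy)\le4\ep\ \Longrightarrow\ d(\varphi^jx,\varphi^jy)\le\lambda^{j-n}d(\varphi^nx,\varphi^ny)\quad(j\le n),
\end{equation}
and similarly with time reversed. In particular, points whose whole orbits stay within $4\ep$ are equal; we refer to this as expansiveness. For $n\in\Z$ let
\begin{align*}
B^u_n(x)&=\{y\mid d(\varphi^jx,\varphi^jy)\le\ep\text{ for all }j\le n\},\\
B^s_n(x)&=\{y\mid d(\varphi^jx,\varphi^jy)\le\ep\text{ for all }j\ge-n\}.
\end{align*}
These are bases of compact neighbourhoods of $x$ in its unstable class $X^u(x)$ and its stable class $X^s(x)$.

Fix disjoint, non-empty, finite, $\varphi$-invariant sets $P$ and $Q$. The unions $X^s(P)$ and $X^u(Q)$ of their stable and unstable classes carry the locally compact topologies just described. The set $X^h=X^s(P)\cap X^u(Q)$ is countable and dense in $X$. A \emph{stable holonomy} is a homeomorphism $\tau$ between open subsets of $X^u(Q)$ such that, for some $N\ge0$, we have $\tau x\in B^s_{-N}(x)$ for all $x$ in its domain. An \emph{unstable holonomy} $\kappa$ is defined in the same way on $X^s(P)$, by $\kappa x\in B^u_{-N}(x)$.

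Sharper forms of the next lemma appear in \cite{KP}. Its proof does not use the disjointness of $P$ and $Q$.

\begin{lemma}\label{count}
Let $K\subset X^u(Q)$ be compact with non-empty interior, and let $Y$ be a compact neighbourhood of $P$ in $X^s(P)$. Then $K\cap\varphi^{-n}Y$ is finite for all $n$, and its cardinality is comparable to $e^{hn}$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
The unstable factors $\mu^u$ of the Bowen measure are finite on compact sets, positive on open sets, invariant under local stable holonomy, and scaled by $e^h$ under $\varphi$ \cite{RS,KP}. By compactness of $X$, it follows that $\mu^u(B^u_n(x))\asymp e^{-hn}$ uniformly in $x$ and $n$.

Cover $Y$ by finitely many sets $B^s_0(z)$. By expansiveness, the sets $B^u_n(x)$ with $x\in K\cap\varphi^{-n}B^s_0(z)$ are disjoint. They lie in a compact set, which may be taken independent of $n\ge0$. This gives finiteness and the upper bound.

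Since $X^s(P)$ is dense, taking brackets with finitely many of its points gives a compact set $Y'\subset X^s(P)$ that meets every $B^u_0(y)$, $y\in X$. Choose $j$ with $\varphi^jY'\subset Y$. For large $n$ the sets $B^u_{n-j}(x)$, with $x\in K\cap\varphi^{-n}Y$, cover a fixed non-empty open subset of $K$. This gives the lower bound.
\end{proof}

\begin{lemma}\label{copies}
Let $q\in Q$. There are a compact neighbourhood $K$ of $q$ in $X^u(q)$, an open set $O\supset K$, and an infinite set of positive integers $n$ with bounded gaps, with the following property. For each such $n$ there are $m\ge ce^{hn}$ stable holonomies $\tau_i=[\,\cdot\,,w_i]$ on $O$, with $w_i\in B^s_0(q)$, such that the sets $\varphi^{-n}\tau_i(O)$ are disjoint subsets of $K$.
\end{lemma}

\begin{proof}
Choose $\delta<\ep$ so that $[z,w]\in B^s_0(z)\cap B^u_0(w)$ whenever $z$ and $w$ are within $\delta$ of $q$. Let $O=X^u(q,\delta)$, and take compact neighbourhoods $K'\subset\operatorname{int}K\subset K\subset O$ of $q$. Let $\ell$ be the period of $q$, and apply Lemma \ref{count} with the orbit of $q$ in place of $P$. By the pigeonhole principle, among any $\ell$ consecutive large integers there is an $n$ for which at least $ce^{hn}$ points $y_i\in K'$ satisfy $w_i=\varphi^ny_i\in X^s(q,\delta)$. Then $\varphi^{-n}\tau_i(O)\subset B^u_n(y_i)\subset K$, and these sets are disjoint by expansiveness.
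\end{proof}

\section{$C^*$-algebras of Smale Spaces}

\subsection{The Stable and Unstable Algebras}

Let $G^s$ be stable equivalence on $X^u(Q)$ and let $G^u$ be unstable equivalence on $X^s(P)$. These are amenable \'etale groupoids, whose topologies are generated by the graphs of holonomies. Their $C^*$-algebras $S$ and $U$ act faithfully on $\h=\ell^2(X^h)$, and the unitary $u\delta_x=\delta_{\varphi x}$ implements the automorphism $\alpha$ of each \cite{PS}. Both algebras are nuclear and satisfy the UCT \cite{Tu}, and hence the K\"unneth theorem. We also use the theorem of Proietti and Yamashita that \emph{$K_*(S)$ and $K_*(U)$ have finite rank} \cite[Theorem 5.1]{PY}.

Holonomies need not be Lipschitz for $d$, so we measure regularity by the dynamics. Closely related algebras are used in \cite{Ger}.

\begin{definition}
A function $f\in C_c(X^u(Q))$ is \emph{regular} if
\[
\|f\|_\lambda=\|f\|_\infty+\sup\{\lambda^n|f(x)-f(y)|\mid n\ge0,\ y\in B^u_n(x)\}<\infty .
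\]
If $\supp f$ lies in the domain of a stable holonomy $\tau$, the operator $\delta_x\mapsto f(x)\delta_{\tau x}$ is called \emph{basic}, and is denoted $(\tau,f)$. We write $\cS$ for the span of the basic operators. Reversing time defines $\cU\subset U$.
\end{definition}

By \eqref{contract}, a $d$-Lipschitz function with compact support in a local unstable set is regular. Regularity is clearly preserved by products and by $\varphi^{\pm1}$. It is also preserved by holonomies. Indeed, let $x$ range over a compact subset of the domain of $\tau$, and let $y\in B^u_n(x)$ with $n$ large. Uniform continuity gives $\tau y\in B^u_N(\tau x)$, and the orbits of $\tau x$ and $\tau y$ are within $3\ep$ at times $N\le j\le n$. So $\tau y\in B^u_{n-C}(\tau x)$ by \eqref{contract}. Consequently $\cS$ and $\cU$ are dense $\alpha$-invariant $*$-subalgebras of $S$ and $U$.

The next lemma is a quantitative form of the asymptotic commutation in \cite{KPW}; compare \cite{Ger}.

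\begin{lemma}\label{commute}
Let $a\in\cS$ and $b\in\cU$. The operators $a\alpha^{-n}(b)$ and $\alpha^{-n}(b)a$ have finite rank and vanish for $n\ll0$. Moreover, $\|[a,\alpha^{-n}(b)]\|\le C\lambda^{-n}$.
\end{lemma}

\begin{proof}
For compact $K\subset X^u(Q)$ and $Y\subset X^s(P)$ the set $K\cap\varphi^{-n}Y$ is finite. It is empty for $n\ll0$, because $\varphi^{-n}Y$ then lies near $P$, and $K$ misses $P$. This proves the first statement.

Take $a=(\tau,f)$ and $b=(\kappa,g)$ basic, with a common $N$, and put $\kappa_n=\varphi^{-n}\kappa\varphi^n$. Wherever these points are defined,
\begin{equation}\label{close}
\kappa_nx\in B^u_{n-N}(x),\qquad\varphi^n\tau x\in B^s_{n-N}(\varphi^nx).
\end{equation}
Let $n$ be large, and suppose that one of the two products is non-zero on $\delta_x$. By \eqref{close}, the points $x,\kappa_nx$ lie in a fixed compact subset of the domain of $\tau$, and $\varphi^nx,\varphi^n\tau x$ lie in a fixed compact subset of the domain of $\kappa$. So $y=\tau\kappa_nx$ and $y'=\kappa_n\tau x$ are both defined.

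We compare their orbits. At times $j\le N$ both are within $\ep$ of the orbit of $\tau x$, by uniform continuity of $\tau$. At times $j\ge n-N$ both are within $\ep$ of the orbit of $\kappa_nx$, by uniform continuity of $\kappa$. In between, consecutive members of the list $y,\kappa_nx,x,\tau x,y'$ have orbits within $\ep$. Hence $y=y'$ by expansiveness, and
\[
[a,\alpha^{-n}(b)]\delta_x=\big(f(\kappa_nx)g(\varphi^nx)-f(x)g(\varphi^n\tau x)\big)\delta_y .
\]
The map $x\mapsto y$ is injective, and the coefficient is $O(\lambda^{-n})$ by \eqref{close}.
\end{proof}

We next recall the partition of unity construction of \cite{KPW}, in a form suited to Hilbert modules. Choose distinct points $g_1,\dots,g_m\in X^h$ and continuous functions $f_i\ge0$ on $X$ with $\sum f_i^2=1$, where $f_i$ is supported in a ball about $g_i$. We take the balls so small that all brackets below are defined, and $[x,g_i]\in B^s_0(x)\cap B^u_0(g_i)$ and $[g_i,x]\in B^s_0(g_i)\cap B^u_0(x)$ on the $i$th ball. Define operators $\h\to\h\otimes\h$ by
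\[
W_0\delta_x=\sum_if_i(x)\,\delta_{[x,g_i]}\otimes\delta_{[g_i,x]},\qquad W_n=(u\otimes u)^{-n}W_0u^n .
\]
We identify the Hilbert $S$-module $S\otimes\h$ with the closed span of the operators $\eta\mapsto a\eta\otimes\delta_z$, where $a\in S$ and $z\in X^h$.

\begin{lemma}\label{W}
Each $W_n$ is an adjointable isometry $S\to S\otimes\h$, and $W_0W_{-1}^*\in S\otimes U$. For $a\in\cS$, the operator $(1\otimes a)W_n$ is a compact module map, it vanishes for $n\ll0$, and
\[
\lim_{n\to+\infty}\|(1\otimes a)W_n-W_na\|=0 .
\]
\end{lemma}

\begin{proof}
The pair $(y,z)=([x,g_i],[g_i,x])$ determines $x=[y,z]$ and $g_i=[z,y]$, so $W_0$ is an isometry. Write $W_0=\sum_zw_z\otimes\delta_z$. For fixed $i$ and $z$, the points $x$ of the $i$th ball with $[g_i,x]=z$ form an open subset of $X^u(Q)$, on which $x\mapsto[x,g_i]$ is a stable holonomy. Thus $w_z\in C_c(G^s)$. By Lemma \ref{count}, $w_za\ne0$ for only finitely many $z$. So $W_0$ is an adjointable module map, and so is $W_n=\sum_z\alpha^{-n}(w_z)\otimes\delta_{\varphi^{-n}z}$. The relevant points $z$ lie in a compact subset of $X^s(P)$. As in Lemma \ref{commute}, $(1\otimes a)W_n$ is therefore a finite sum, which is empty for $n\ll0$.

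The operator $W_0W_{-1}^*$ is the sum over $i$ and $l$ of the operators
\[
\delta_y\otimes\delta_z\mapsto f_i([y,z])\,f_l(\varphi^{-1}[y,z])\,\delta_{[y,g_i]}\otimes\delta_{[g_i,z]},
\]
where $y$ and $z$ range over the local unstable and stable sets of $\varphi g_l$. Each is given by an element of $C_c(G^s\times G^u)$.

Finally, let $a=(\tau,f)$, fix $i$, and put $\kappa=[g_i,\,\cdot\,]$. The comparison of orbits in Lemma \ref{commute} applies to this $\kappa$, since it used only uniform continuity and \eqref{close}. So for large $n$ and all relevant $x$ we have $\tau\kappa_nx=\kappa_n\tau x$. Also $[\varphi^n\tau x,g_i]=[\varphi^nx,g_i]$. The $i$th term of $(1\otimes a)W_n-W_na$ therefore sends $\delta_x$ to
\[
\big(f_i(\varphi^nx)f(\kappa_nx)-f_i(\varphi^n\tau x)f(x)\big)\,\delta_{\varphi^{-n}[\varphi^nx,g_i]}\otimes\delta_{\tau\kappa_nx}.
\]
Distinct points $x$ give orthogonal vectors, and the coefficients tend to $0$ uniformly.
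\end{proof}

\subsection{The Ruelle Algebras and Duality}

The Ruelle algebras $R^s=S\rtimes_\alpha\Z$ and $R^u=U\rtimes_\alpha\Z$ are simple and purely infinite \cite{PS}. We represent $R^s$ on $\h$ using $u$, and write $\cR$ for the span of the elements $au^k$ with $a\in\cS$.

We recall the standard passage from essentially commuting representations to $KK$-classes \cite{Bla,HR}. Let $\Pi$ be a representation of a separable algebra $A$ on a Hilbert $E$-module $M$. Let $\Com(\Pi)$ be the algebra of adjointable operators that commute with $\Pi(A)$ modulo compact operators. A homomorphism $\rho:B\to\Com(\Pi)$ induces a map
\[
\Theta_\rho:K_i(B)\to KK_{i+1}(A,E).
\]
It sends a projection $q\in M_m(B^+)$ to the odd module with operator $2\rho(q)-1$, and a unitary $w\in M_m(B^+)$ to the even module with operator $\left(\begin{smallmatrix}0&\rho(w)^*\\ \rho(w)&0\end{smallmatrix}\right)$. Up to sign, this is the Kasparov product with the extension of $A\otimes B$ defined by $\Pi$ and $\rho$.

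\begin{lemma}\label{rotate}
Let $\Pi'$ be a representation of $A$ on $M'$, let $\rho':B\to\Com(\Pi')$ be a homomorphism, and let $J:M'\to M$ be an adjointable isometry. Suppose that $(\Pi(a)J-J\Pi'(a))\rho'(b)$ is compact for all $a$ and $b$. Then $\rho=J\rho'(\cdot)J^*$ takes values in $\Com(\Pi)$, and $\Theta_\rho=\Theta_{\rho'}$.
\end{lemma}

\begin{proof}
The isometries $J_t=(\cos t\,J,\ \sin t):M'\to M\oplus M'$ satisfy the same hypothesis for $\Pi\oplus\Pi'$. So $J_t\rho'(\cdot)J_t^*$ is a homotopy of homomorphisms into $\Com(\Pi\oplus\Pi')$ from $\rho\oplus0$ to $0\oplus\rho'$.
\end{proof}

For a $C^*$-algebra $E$ with an automorphism $\sigma$, put
\[
\cC(E)=(E\otimes U)\rtimes_{\sigma\otimes\alpha}\Z,
\]
with implementing unitary $v$. Let $V\delta_n=\delta_{n+1}$ on $\ell^2(\Z)$. On the module $\ell^2(\Z)\otimes E\otimes\h$ define
\begin{equation}\label{rho}
\rho(T\otimes b)=\bigoplus_n\sigma^{-n}(T)\otimes\alpha^{-n}(b),\qquad\rho(v)=V\otimes1\otimes1,\qquad\Pi(a)=1\otimes1\otimes a .
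\end{equation}
By Lemma \ref{commute}, $\rho$ takes values in $\Com(\Pi)$. For separable $E$ we obtain maps
\[
\Theta_E:K_i(\cC(E))\to KK_{i+1}(S,E),
\]
which are natural for equivariant homomorphisms.

When $E=\C$ we have $\cC(E)=R^u$, and $\Pi$ extends to $R^s$ by $\Pi(u)=V^*\otimes u$. After conjugation by $\bigoplus_nu^n$, these are the representations that define the duality class of \cite{KPW}. We need the following consequence of the main theorem of that paper.

\begin{theorem}[\cite{KPW}]\label{KPW}
The map $\Theta_\rho:K_i(R^u)\to K^{i+1}(R^s)$ is an isomorphism.
\end{theorem}

\subsection{The $K$-homology of the Stable Algebra}

Fix $\xi\in K^*(S)$ of either parity. Choose $x_1,\dots,x_k\in K_*(S)$ forming a basis of $K_*(S)\otimes\Q$, and for $n\ge0$ put
\[
r_n=n+1+\max\{|\langle\xi,\alpha_*^{-l}x_j\rangle|\mid0\le l\le n,\ 1\le j\le k\}.
\]
Since $\alpha_*^{-1}$ acts on this basis by a rational matrix, we have $r_n<r_{n+1}\le Cr_n$. Also $\langle\xi,\alpha_*^{-n}x\rangle=O(r_n)$ for every $x\in K_*(S)$, and
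\begin{equation}\label{rn}
\limsup_{n\to\infty}\tfrac1n\log r_n=\gamma(\xi).
\end{equation}
In particular, $\gamma(\xi)$ is at most $\log^+$ of the spectral radius of $\alpha_*^{-1}$ on $K_*(S)\otimes\C$.

Let $E_\infty=\prod_{n\in\Z}\mathcal{K}(\ell^2)$, with the shift $(\sigma T)_n=T_{n-1}$. This is the closure of the directed union of the algebras $\prod_nM_{s_n}$, over all sequences $(s_n)$ of positive integers. Let $E_r$ be the closure of the union over the sequences with $s_n=O(r_n)$ as $n\to+\infty$. It is $\sigma$-invariant. By continuity of $K$-theory, both algebras have $K_1=0$, and
\[
K_0(E_\infty)=N_\infty:=\prod_{n\in\Z}\Z,\qquad K_0(E_r)=N_r:=\{(c_n)\mid c_n=O(r_n)\text{ as }n\to+\infty\}.
\]
Evaluating \eqref{rho} at the coordinate $0$ gives representations on $\ell^2(\Z)\otimes\ell^2\otimes\h$, in which $\rho(T\otimes b)=\bigoplus_nT_n\otimes\alpha^{-n}(b)$. They induce a map $\Theta:K_i(\cC(E_\infty))\to K^{i+1}(S)$, and we use the same letter for its composition with the map from $K_i(\cC(E_r))$.

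\begin{proposition}\label{onto}
There is $z\in K_*(\cC(E_r))$ with $\Theta(z)=\xi$.
\end{proposition}

\begin{proof}
Let $A_0=\C$ if $\xi$ is even and $A_0=C_0(\R)$ if $\xi$ is odd. Let $A=A_0\otimes S$, with the automorphism $1\otimes\alpha$, again written $\alpha$.

\emph{Step 1: the image of $\Theta_A$ contains a $KK$-equivalence.} Put $w=W_0W_{-1}^*v\in\cC(S)$. Then $ww^*=w^*w=W_0W_0^*$, so $w$ defines a homomorphism $C(\mathbb{T})\to\cC(S)$. Tensoring with $A_0$ gives $\psi:A_0\otimes C(\mathbb{T})\to\cC(A)$. Let $\mathbf{W}=\bigoplus_n1\otimes W_n$, an isometry from $\ell^2(\Z)\otimes A$ to $\ell^2(\Z)\otimes A\otimes\h$. Since $(\alpha\otimes\alpha)^{-n}(W_0W_{-1}^*)=W_nW_{n-1}^*$, we have
\[
\rho\psi=\mathbf{W}\rho'(\cdot)\mathbf{W}^*,\qquad\text{where }\rho'(a_0\otimes f)=f(V)\otimes a_0\otimes1 .
\]
Let $p_+$ be the projection onto $\ell^2(\Z_{\ge0})$, and put $\Pi'(a)=p_+\otimes1\otimes a$. By Lemma \ref{W}, the hypothesis of Lemma \ref{rotate} holds with $J=\mathbf{W}$. Hence $\Theta_A\psi_*=\Theta_{\rho'}$.

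Up to sign, $\Theta_{\rho'}$ is the boundary map $K_i(A_0\otimes C(\mathbb{T}))\to K_{i+1}(A_0)$ of the Toeplitz extension tensored with $A_0$, followed by the exterior product with $1_S$. This boundary map is onto. So there is $z_A\in K_*(\cC(A))$ such that $\beta=\Theta_A(z_A)$ is the product of a generator of $K_*(A_0)$ with $1_S$. This is a $KK$-equivalence, and its inverse commutes with $\alpha$.

\emph{Step 2: $\xi$ comes from $\cC(E_\infty)$.} In Cuntz's picture of $KK$-theory \cite[17.6]{Bla}, write $\xi=\beta\otimes_A[\phi_+,\phi_-]$, where $\phi_\pm:A\to\mathcal{B}(\ell^2)$ are homomorphisms with compact difference. The maps
\[
\Phi_\pm(a)=\big(\phi_\pm(\alpha^{-n}a)\big)_{n\in\Z}
\]
are equivariant. Let $E$ be the ideal generated by their differences in the $C^*$-algebra generated by their ranges. It is a separable $\sigma$-invariant subalgebra of $E_\infty$. With $A'=\{(a,T)\mid T-\Phi_-(a)\in E\}$ we have an extension
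\[
0\to E\xrightarrow{\ \iota\ }A'\to A\to0,
\]
which has equivariant splittings $s_\pm(a)=(a,\Phi_\pm(a))$. By split exactness there is $z\in K_*(\cC(E))$ with $\iota_*z=s_{+*}z_A-s_{-*}z_A$. Naturality gives
\[
\iota_*\Theta_E(z)=\beta\otimes_A([s_+]-[s_-])=\iota_*(\beta\otimes_A[\Phi_+,\Phi_-]),
\]
and $\iota_*$ is injective. Evaluating at the coordinate $0$ and regarding $z$ as an element of $K_*(\cC(E_\infty))$, we get $\Theta(z)=\xi$.

\emph{Step 3: $z$ comes from $\cC(E_r)$.} Put $\bar N=N_\infty/N_r$, a torsion-free group. We claim that $q(\sigma)$ is onto on $\bar N$ for every non-zero $q\in\Z[t]$. We may assume that $q(0)\ne0$. Given $(c_n)$, choose integers $c_n'$ recursively, for $n\ge0$, so that $|c_n-(q(\sigma)c')_n|<|q(0)|$. The error is bounded, so it lies in $N_r$, and the claim follows.

Taking $q$ constant shows that $\bar N$ is a rational vector space. Write $M=K_*(U)$. By the K\"unneth theorem, $K_*(E_r\otimes U)=N_r\otimes M$ and $K_*(E_\infty\otimes U)=N_\infty\otimes M$. The sequence
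\[
0\to N_r\otimes M\to N_\infty\otimes M\to\bar N\otimes M\to0
\]
is exact, and its last term is torsion-free. As $M$ has finite rank, $1-\sigma\otimes\alpha_*$ acts on $\bar N\otimes M$ as a square matrix of rational polynomials in $\sigma$. Its determinant has constant term $1$. By the claim and the adjugate formula, $1-\sigma\otimes\alpha_*$ is onto on $\bar N\otimes M$.

Let $\partial$ be the boundary map in the Pimsner--Voiculescu sequence. By naturality, $\partial z$ is the image of $\partial z_A\in K_*(A\otimes U)$ under the map induced by $(\Phi_+\otimes1,\Phi_-\otimes1)$. By the K\"unneth theorem, a non-zero multiple of $\partial z_A$ is a finite sum of products $x\otimes y$, with $x\in K_*(A)\cong K_*(S)$ and $y\in M$. Such a product is sent to
\[
\pm\big(\langle\xi,\alpha_*^{-n}x\rangle\big)_n\otimes y\in N_r\otimes M .
\]
Since $\bar N\otimes M$ is torsion-free, $\partial z$ itself lies in $N_r\otimes M$. It is killed there by $1-\sigma\otimes\alpha_*$, so $\partial z=\partial z'$ for some $z'\in K_*(\cC(E_r))$.

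Now $z-z'$ is the image of an element of $N_\infty\otimes M$. We may change that element by anything in the range of $1-\sigma\otimes\alpha_*$. By the surjectivity on $\bar N\otimes M$, we may thus take it in $N_r\otimes M$. So $z$ comes from $K_*(\cC(E_r))$.
\end{proof}

\section{Spectral Triples on Smale Spaces}

\subsection{Spectral Triples}

We keep the dense subalgebra in the notation, since it matters for the lower bounds.

\begin{definition}
Let $\mathcal{A}$ be $\cS$ or $\cR$. A \emph{spectral triple} $(\mathcal{A},H,D)$ consists of a representation of the closure of $\mathcal{A}$ on a separable Hilbert space $H$ and a self-adjoint operator $D$ with the following properties. Each $T\in\mathcal{A}$ preserves $\dom D$, the commutator $[D,T]$ is bounded, and $T(1+D^2)^{-1}$ is compact. In the even case $H$ is graded, $\mathcal{A}$ is even and $D$ is odd. The \emph{spectral dimension} is
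\[
\inf\{s>0\mid T(1+D^2)^{-s/2}\text{ is trace class for all }T\in\mathcal{A}\},
\]
and the triple is \emph{$\theta$-summable} if $Te^{-tD^2}$ is trace class for all $T\in\mathcal{A}$ and $t>0$.

For $\mu\ge1$, a \emph{$\mu$-twisted spectral triple} over $\cR$ is defined by requiring instead that $DT-\mu^{-k}TD$ be bounded for $T=au^k$, $a\in\cS$.
\end{definition}

Twisted triples are due to Connes and Moscovici \cite{CM}. We will use one standard estimate. Let $g\in C^2(\R)$ with $g',g''\in L^2(\R)$, so that $g'$ has an integrable Fourier transform. If $D_1,D_2$ are self-adjoint and the bounded operator $T$ maps $\dom D_2$ into $\dom D_1$, then Duhamel's formula gives
\begin{equation}\label{oplip}
\|g(D_1)T-Tg(D_2)\|\le C_g\|D_1T-TD_2\|.
\end{equation}

\subsection{Spectral Triples for Smale Spaces}

We begin with Whittaker's function \cite{Whi}. Choose a regular function $\vartheta:X^s(P)\to[0,1]$ equal to $1$ near $P$. On $Z=X^s(P)\setminus P$, which contains $X^h$, define
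\[
\omega(x)=\sum_{n\ge0}\big(1-\vartheta(\varphi^nx)\big)-\sum_{n\ge1}\vartheta(\varphi^{-n}x).
\]

\begin{lemma}\label{omega}
\begin{enumerate}
\item The function $\omega:Z\to\R$ is continuous and proper, and $\omega\circ\varphi=\omega-1$. If $\chi$ is Lipschitz with compact support, then $\chi\circ\omega$ is regular.
\item If $K\subset X^u(Q)$ is compact with non-empty interior, then $\omega$ is bounded below on $K\cap X^h$, and $\#\{x\in K\cap X^h\mid\omega(x)\le n\}\asymp e^{hn}$ as $n\to+\infty$.
\item If $(\tau,f)\in\cS$ is basic, then $\lambda^{\omega(\tau x)}-\lambda^{\omega(x)}$ is bounded on $\supp f\cap X^h$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a compact subset of $Z$, only finitely many terms in the two sums are non-zero. Hence $\omega$ is continuous, and for $x$ in such a set, $n$ large and $y\in B^s_n(x)$,
\begin{equation}\label{omegalip}
|\omega(x)-\omega(y)|\le C\lambda^{-n}.
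\end{equation}
The identity $\omega\circ\varphi=\omega-1$ is immediate. Let $Y=\bigcup_{p\in P}B^s_0(p)$. The closure of $Y\setminus\varphi Y$ is a compact subset of $Z$ whose translates cover $Z$, and $\omega$ is bounded on it. So $\omega$ is proper, which together with \eqref{omegalip} proves (1). It also follows that $\varphi^jY\subset P\cup\{\omega\le0\}\subset\varphi^{-j}Y$ for some $j$. Now (2) follows from Lemma \ref{count} and the fact that $K$ misses $P$.

For (3), we may discard finitely many points and assume that $n=\lfloor\omega(x)\rfloor$ is large. Then $\varphi^nx\in\omega^{-1}[0,1]$ and $\varphi^n\tau x\in B^s_{n-N}(\varphi^nx)$. By \eqref{omegalip}, $|\omega(\tau x)-\omega(x)|\le C\lambda^{-n}$, which gives (3).
\end{proof}

Call $b\in\cU$ \emph{annular} if it is supported over a compact subset of $Z$, in both source and range. The matrix entries of $\alpha^{-n}(b)$ then vanish except at pairs $(x,y)$ with
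\begin{equation}\label{annular}
|\omega(x)-n|\le C,\qquad|\omega(y)-n|\le C,\qquad y\in B^u_{n-C}(x).
\end{equation}
In particular $\sum_{n\in\Z}T_n\otimes\alpha^{-n}(b)$ converges strongly for every bounded sequence $(T_n)$. We now use $\omega$ to remove the factor $\ell^2(\Z)$ from the modules of the previous section.

\begin{lemma}\label{F}
In each statement $F$ is self-adjoint and invertible, and is odd for a grading of $\C^m$ if the class is even.
\begin{enumerate}
\item Every class in $K^*(R^s)$ is represented by $(\C^m\otimes\h,\sgn F)$, where $F=\sum_n\alpha^{-n}(b)$ for some $b\in M_m(\cU)$ with annular entries. Here $m=1$ for odd classes and $m=2$ for even classes.
\item Every $\xi\in K^*(S)$ is represented by $(\C^m\otimes\ell^2\otimes\h,\sgn F)$ for some $m$, where $F$ is the sum of a scalar matrix in $M_m$ and finitely many operators $\sum_nT_n\otimes\alpha^{-n}(b)$. In each of these, $b$ is annular and $(T_n)$ is bounded, with $T_n\in M_m\otimes M_{s_n}$. The sizes $s_n$ are finite, and there is an integer $k$ such that $s_n=kr_n$ for $n\ge0$.
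\end{enumerate}
In both cases the algebra acts on the factor $\h$ only.
\end{lemma}

\begin{proof}
Let $\chi(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\chi(t)=0$ otherwise. Put $\chi_n=\chi(\omega-n)=\alpha^{-n}(\chi_0)\in\cU$. Since $\sum\chi_n^2=1$ on $Z$, the formula
\[
J\eta=\sum_n\delta_n\otimes\chi_n\eta
\]
defines an isometry $\h\to\ell^2(\Z)\otimes\h$. We have $JJ^*=\rho(\se)$, where $\se=\sum_{|l|\le1}\chi_0\chi_{-l}v^l\in R^u$. As $R^u$ is simple, $\se$ is a full projection.

Let $E$ be $\C$ or $E_r$, and in the second case tensor $J$ with the identity of $\ell^2$. The algebra $R^u$ acts non-degenerately by multipliers on $\cC(E)$. So $B=\se\,\cC(E)\se$ is a full corner, and its inclusion induces an isomorphism in $K$-theory. (For $E_r$, pass to the limit over separable invariant subalgebras.) The map $\rho'=J^*\rho(\cdot)J$ is a homomorphism on $B$, with $\rho=J\rho'(\cdot)J^*$ there, and
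\begin{equation}\label{compress}
\rho'\big(\se(T\otimes b)v^l\se\big)=\sum_nT_n\otimes\alpha^{-n}(\chi_0b\chi_{-l}).
\end{equation}
For $b\in\cU$ the element $\chi_0b\chi_{-l}$ is annular. By Lemma \ref{commute}, the operator \eqref{compress} commutes with $\cS$ modulo compact operators. When $E=\C$ it also commutes with $u$.

For $a\in\cS$, Lemma \ref{commute} shows that
\[
\Pi(a)J-Ja=\sum_n\delta_n\otimes[a,\chi_n]
\]
is compact as an operator on $\h$. After tensoring with $1_{\ell^2}$, its product with \eqref{compress} is still compact. Indeed, each $T_n$ is compact, and each $\delta_x$ meets only finitely many terms of \eqref{compress}. When $E=\C$ we also have $\Pi(u)J=Ju$, because $\omega\circ\varphi=\omega-1$. So Lemma \ref{rotate} applies.

By Theorem \ref{KPW} and Proposition \ref{onto}, the given class is therefore $\Theta_{\rho'}$ of the class of a projection or a unitary in some matrix algebra over $B^+$. When $E=\C$, the algebra $B$ is unital, simple and purely infinite, so we may take the projection or unitary in $B$ itself \cite{Cun}. Finally, approximate it in norm by scalar matrices and linear combinations of the elements in \eqref{compress}, with $b\in\cU$ and $T$ in the dense union defining $E$. This replaces the symmetry of the Fredholm module by a nearby self-adjoint invertible operator $F$ of the required form, and $\sgn F$ defines the same class.
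\end{proof}

We turn to the unbounded operators. Let $I$ be a countable set, and let $\Lambda:I\to[1,\infty)$ have finite sublevel sets. On $H=\ell^2(I)\otimes\h$ define
\[
L(\delta_j\otimes\delta_x)=\big(\Lambda(j)+\lambda^{\omega(x)}\big)\,\delta_j\otimes\delta_x .
\]
For compact $K\subset X^u(Q)$, let $1_K$ be the projection onto the span of the basis vectors with $x\in K$. By Lemma \ref{omega}, $1_KL^{-s}$ is compact for all $s>0$.

For $m\in\R$ let $\Psi^m$ be the set of matrices $T$ in this basis that satisfy three conditions:
\begin{itemize}
\item $T=1_KT1_K$ for some compact $K$;
\item the non-zero entries of $T$ join basis vectors on which $\log L$ differs by a bounded amount;
\item $TL^{-m}$ is bounded.
\end{itemize}
Cut the spectrum of $\log L$ into unit intervals. An element $T$ of $\Psi^0$ then has finitely many non-zero block diagonals. It follows that $s\mapsto L^sTL^{-s}$ is a norm continuous path in $\Psi^0$. Hence $\Psi^m$ is closed under adjoints, $\Psi^m\Psi^{m'}\subset\Psi^{m+m'}$ and $L^s\Psi^m=\Psi^mL^s=\Psi^{m+s}$. By Lemma \ref{omega}(3), $\cS\subset\Psi^0$.

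Call a bounded, self-adjoint, invertible operator $F$ on $H$ \emph{admissible} if $F1_K\in\Psi^0$ for all compact $K$, and $[F,a]\in\Psi^{-1}$ for all $a\in\cS$. We make no assumption on the matrix entries of $F^{-1}$.

\begin{proposition}\label{dirac}
Let $F$ be admissible, and let $\D=L^{1/2}FL^{1/2}$ on its natural domain.
\begin{enumerate}
\item The operator $\D$ is self-adjoint and invertible, and $(\cS,H,\D)$ is a spectral triple.
\item The operators $\sgn\D$ and $\sgn F$ define the same class in $K^*(S)$.
\item If $\Tr(1_KL^{-q})<\infty$ for all $K$, then $a(1+\D^2)^{-s/2}$ is trace class for all $a\in\cS$ and $s>q$. Conversely, if $a(1+\D^2)^{-s/2}$ is trace class for all $a\in\cS$, then $\Tr(1_KL^{-s})<\infty$ for all $K$.
\item If $\Lambda=1$ and $F$ commutes with $u$, then $(\cR,H,\D)$ is a $\lambda$-twisted spectral triple, and \textup{(2)} holds in $K^*(R^s)$.
\end{enumerate}
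\end{proposition}

\begin{proof}
For $0\le t\le1$, the operator $G_t=L^{-t/2}F^{-1}L^{-t/2}$ is self-adjoint and injective, with norm at most $\|F^{-1}\|$. Its inverse is $\D_t=L^{t/2}FL^{t/2}$, with domain
\[
\{\eta\in\dom L^{t/2}\mid FL^{t/2}\eta\in\dom L^{t/2}\}.
\]
So $\D_t$ is self-adjoint and invertible, and $1_KG_1$ is compact.

Let $T=au^k$ with $a$ basic, where $k=0$ unless we are in case (4), and put $\mu=\lambda^{-k}$. The operator $T$ sends distinct basis vectors to multiples of distinct basis vectors. By Lemma \ref{omega}, it changes the value $\ell$ of $L$ to $\ell'=\mu\ell+O(1)$. The numbers $\ell'\big(1-(\mu\ell/\ell')^{t/2}\big)$ and their derivatives in $t$ are uniformly bounded. Therefore
\[
R_t:=L^{t/2}T-\mu^{t/2}TL^{t/2}\in\Psi^{t/2-1},
\]
and $L^{1-t/2}R_t$ is norm continuous in $t$. Also $[F,T]=[F,a]u^k\in\Psi^{-1}$. For $\eta\in\dom\D_t$ we have $T\eta\in\dom L^{t/2}$ and
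\[
FL^{t/2}T\eta=FR_t\eta+\mu^{t/2}[F,T]L^{t/2}\eta+\mu^{t/2}TFL^{t/2}\eta .
\]
Each term lies in $\dom L^{t/2}$. So $T$ preserves $\dom\D_t$, and
\[
C_t:=\D_tT-\mu^tT\D_t=L^{t/2}FR_t+\mu^{t/2}L^{t/2}[F,T]L^{t/2}+\mu^{t/2}R_tFL^{t/2}.
\]
All three terms are in $\Psi^{t-1}$. More precisely, $C_t=L^{t-1}1_KB_t$ for a fixed $K$ and a norm continuous path $B_t$. Taking $t=1$ proves (1) and the first part of (4).

The path $G_t$ is strongly continuous and consists of injective operators, so $\sgn\D_t=\sgn G_t$ is strongly continuous. Moreover,
\[
[\sgn\D_t,T]=-\frac1\pi\int_\R(\D_t+iy)^{-1}C_t(\mu^t\D_t+iy)^{-1}\,dy,
\]
and the integrand has norm at most $C(1+y^2)^{-1}$. Now
\[
(\D_t+iy)^{-1}C_t=(1+iyG_t)^{-1}L^{-t/2}F^{-1}\cdot\big(L^{t/2-1}1_K\big)\cdot B_t .
\]
The middle factor is compact and norm continuous on all of $[0,1]$, since $t/2-1\le-1/2$. The other factors of the integrand are bounded and $*$-strongly continuous. So $[\sgn\D_t,T]$ is a norm continuous path of compact operators. Thus $(\sgn\D_t)$ is a homotopy of Fredholm modules from $\sgn F$ to $\sgn\D$. This proves (2) and the rest of (4).

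For (3), write $G=G_1$ and let $\cL^q$ denote the Schatten ideal. If $1_KL^{-1/2}\in\cL^{2q}$ for all $K$, then $1_KG1_{K'}\in\cL^q$ for all compact $K,K'$. Given $K$, choose a regular function $\psi$ equal to $1$ on $K$. Choose $K'$ supporting both $\psi$ and $[\D,\psi]\in\Psi^0$. From $\psi G=G\psi+G[\D,\psi]G$ we get
\[
1_KG^l=(1_KG1_{K'})\big(\psi\,1_{K'}G^{l-1}+[\D,\psi]\,1_{K'}G^{l-1}G\big).
\]
By induction and H\"older's inequality, $1_KG^l\in\cL^{q/l}$ for all $K$ and $l\ge1$. Fix $l\ge q$, and let $\cE_j$ be the spectral projection of $|\D|$ for $[2^j,2^{j+1})$. The singular values of $1_K\cE_j$ are at most $1$, so
\[
\|1_K\cE_j\|_1\le\|1_K\cE_j\|_{q/l}^{q/l}=\|1_KG^l\D^l\cE_j\|_{q/l}^{q/l}\le C2^{jq}.
\]
Summing over $j$ shows that $1_K(1+\D^2)^{-s/2}$ is trace class for $s>q$.

Conversely, $\D1_K\in\Psi^1$. A basis vector $\eta$ over $K$ with $L\eta=\ell\eta$ therefore has $\|\D\eta\|\le C\ell$, and Jensen's inequality gives $\langle(1+\D^2)^{-s/2}\eta,\eta\rangle\ge c\ell^{-s}$. Taking $\psi\ge0$, we obtain $\Tr(\psi(1+\D^2)^{-s/2})\ge c\Tr(1_KL^{-s})$.
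\end{proof}

\begin{lemma}\label{admissible}
The operator $F$ of Lemma \ref{F}(1) is admissible for $I=\{1,\dots,m\}$ and $\Lambda=1$. The operator $F$ of Lemma \ref{F}(2) is admissible for $I=\{1,\dots,m\}\times\N$ and
\[
\Lambda(i,j)=\lambda^{\nu(j)},\qquad\nu(j)=\min\{n\ge0\mid j\le s_n\}.
\]
\end{lemma}

\begin{proof}
A scalar matrix commutes with $L$, with $1_K$ and with $\cS$. So it is enough to consider a sum $\sum_nT_n\otimes\alpha^{-n}(b)$ with $b$ annular. Fix $K$. Since $\omega$ is bounded below on $K\cap X^h$, only terms with $n\ge-C$ survive multiplication by $1_K$. For these $n$, the entries of $T_n$ are supported where $\Lambda\le C\lambda^n$. By \eqref{annular}, the $n$th term joins only basis vectors on which $L\asymp\lambda^n$, and it moves $K$ inside a fixed compact set. Hence $F1_K\in\Psi^0$.

Since $a\in\Psi^0$, the operator $T_n\otimes[\alpha^{-n}(b),a]$ also joins only basis vectors on which $L\asymp\lambda^n$. Its norm is $O(\lambda^{-n})$ by Lemma \ref{commute}. When $n$ runs through a residue class modulo a large integer, these operators have orthogonal supports and orthogonal ranges. So $[F,a]L$ is bounded.
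\end{proof}

\subsection{$\theta$-Summable Spectral Triples}

We can now treat the Ruelle algebra. The passage from a twisted triple to an ordinary one is a version of the logarithmic dampening of Goffeng, Mesland and Rennie \cite{GMR}.

\begin{theorem}\label{ruelle}
Let $(X,d,\varphi)$ be an infinite irreducible Smale space and let $\xi\in K^*(R^s)$. Put $H=\h$ if $\xi$ is odd and $H=\h\oplus\h$ if $\xi$ is even. There is an invertible self-adjoint operator $\D$ on $H$, with $\sgn\D$ representing $\xi$, such that the following hold.
\begin{enumerate}
\item $(\cS,H,\D)$ is a spectral triple and $(\cR,H,\D)$ is a $\lambda$-twisted spectral triple. Both have spectral dimension $h/\log\lambda$.
\item With $D=\arsinh(\D)/\log\lambda$, the triple $(\cR,H,D)$ is a $\theta$-summable spectral triple representing $\xi$. The operators $Te^{-t|D|}$, $T\in\cR$, are all trace class if and only if $t>h$.
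\end{enumerate}
\end{theorem}

\begin{proof}
Take $F$ from Lemma \ref{F}(1) and $L=1+\lambda^\omega$. By Lemma \ref{omega}(2), $\Tr(1_KL^{-s})$ is finite for all $K$ if and only if $\lambda^s>e^h$. Now Lemma \ref{admissible} and Proposition \ref{dirac} give (1) and identify the class.

Let $T=au^k$. Apply \eqref{oplip} with $g=\arsinh$, $D_1=\D$ and $D_2=\lambda^{-k}\D$. The function $g(\lambda^{-k}x)-g(x)$ is bounded, and $\dom\D$ is a core for $D$. Hence $T$ preserves $\dom D$ and $[D,T]$ is bounded. Clearly $\sgn D=\sgn\D$. Finally,
\[
e^{-t|D|}=\big(|\D|+(1+\D^2)^{1/2}\big)^{-t/\log\lambda}
\]
differs from $(1+\D^2)^{-t/(2\log\lambda)}$ by a bounded invertible function of $\D$. The remaining claims follow from Proposition \ref{dirac}(3).
\end{proof}

In this theorem $[F,T]\in\Psi^{-1}\subset\cL^s$ for all $T\in\cR$ and $s>h/\log\lambda$. If also $s\ge1$, the Cauchy integral formula gives $[\sgn F,T]\in\cL^s$. So, in this range, the bounded modules reach for every $X$ the exponent that is obtained in \cite{Ger} for zero-dimensional $X$.

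\subsection{$p$-Summable Spectral Triples}

We come to the main theorem. Recall the growth rate $\gamma(\xi)$ from \eqref{gamma}.

\begin{theorem}\label{main}
Let $(X,d,\varphi)$ be an infinite irreducible Smale space. Every class $\xi\in K^*(S)$, even or odd, is represented by a spectral triple $(\cS,H,\D)$ of spectral dimension
\[
\frac{h+\gamma(\xi)}{\log\lambda}.
\]
These dimensions are bounded independently of $\xi$.
\end{theorem}

\begin{proof}
Take $F$ from Lemma \ref{F}(2) and $\Lambda$ from Lemma \ref{admissible}. By Proposition \ref{dirac}, the operator $\D=L^{1/2}FL^{1/2}$ defines a spectral triple representing $\xi$. For $n\ge0$ there are exactly $mkr_n$ indices with $\Lambda\le\lambda^n$. Let $K$ be compact with non-empty interior. By Lemma \ref{omega}(2), the number of basis vectors over $K$ with $\max(\Lambda,\lambda^\omega)\le\lambda^n$ is comparable to $e^{hn}r_n$ for large $n$. Hence, for $s>0$, the trace $\Tr(1_KL^{-s})$ is finite if and only if
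\[
\sum_{n\ge0}e^{hn}r_n\lambda^{-ns}<\infty .
\]
By \eqref{rn}, this series converges for $s\log\lambda>h+\gamma(\xi)$ and diverges for $s\log\lambda<h+\gamma(\xi)$. Proposition \ref{dirac}(3) now gives the dimension. The uniform bound on $\gamma(\xi)$ was noted after \eqref{rn}.
\end{proof}

This does not follow from Theorem \ref{ruelle} by restriction. For the full shift on two symbols $K^*(R^s)=0$, while $K^1(S)=\operatorname{Ext}(\Z[1/2],\Z)$ is uncountable. Theorem \ref{main} represents all of these classes in dimension $h/\log\lambda$.

\subsection{Lower Bounds}

It remains to ask whether smaller dimensions are possible. We first bound an index by a local trace.

\begin{lemma}\label{index}
Let $(\cS,H,D)$ represent $\xi$, and suppose that $a(1+D^2)^{-s/2}$ is trace class for all $a\in\cS$. Let $K\subset X^u(Q)$ be compact. Let $y=y_0+y'$ be a $k\times k$ unitary, where $y_0$ is a scalar unitary and the entries of $y'$ are regular functions supported in $K$. In the even case suppose that $y=y^*$, and let $[y]$ denote the class $[\frac{1+y}2]-[\frac{1+y_0}2]$. Then
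\[
|\langle\xi,[y]\rangle|\le C\big(1+\|[D,y]\|\big)^s,
\]
where $C$ depends only on the triple and on $s$, $k$ and $K$.
\end{lemma}

\begin{proof}
Replace $D$ by $\left(\begin{smallmatrix}D&1\\1&-D\end{smallmatrix}\right)$, with $S$ acting by zero on the second summand \cite{CGRS}. This preserves the class and the summability, and changes $\|[D,y]\|$ by a bounded amount. So we may assume that $D$ is invertible. We work on $H^k$ and put $F=\sgn D$.

The space $\cN=\ker(Fy+yF)$ is $F$-invariant. It is finite dimensional, because $[F,y]$ is compact and equals $2Fy$ on $\cN$. In the odd case the pairing is the index of the compression of $y$ by $\frac{1+F}2$. Its kernel lies in $\cN$, and $y^*$ maps its cokernel into $\cN$. In the even case the pairing is the graded index of the compression of $F$ by $\frac{1+y}2$, whose kernel lies in $\cN$. In both cases $|\langle\xi,[y]\rangle|\le\dim\cN$.

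For a unit vector $\eta\in\cN$ we have $\|[F,y']\eta\|=2$, so $\|y'\eta\|^2+\|y'F\eta\|^2\ge2$. Summing over an orthonormal basis of $\cN$ gives $\|y'|_\cN\|_2^2\ge\dim\cN$.

Put $g=D(R^2+D^2)^{-1/2}$. By \eqref{oplip} we may take $R=C(1+\|[D,y]\|)$ so that $\|[g,y]\|\le1/8$. Since $g=F|g|$ and $Fy\eta=-yF\eta$,
\[
\langle|g|y\eta,y\eta\rangle+\langle|g|\eta,\eta\rangle=\langle[g,y]\eta,Fy\eta\rangle\le\tfrac18 .
\]
Let $\cE$ be the spectral projection of $D$ for $[-R,R]$. Then $1-\cE\le\sqrt2\,|g|$, and $\cE$ commutes with $y_0$. It follows that $\|(1-\cE)y'\eta\|^2\le1/2$. If $\psi$ is a real regular function equal to $1$ on $K$, we conclude that
\[
\tfrac12\dim\cN\le\|\cE y'\|_2^2\le4\Tr(\psi\cE\psi)\le4(1+R^2)^{s/2}\Tr\big(\psi(1+D^2)^{-s/2}\psi\big).\qedhere
\]
\end{proof}

\begin{theorem}\label{lower}
Let $(X,d,\varphi)$ be an infinite irreducible Smale space.
\begin{enumerate}
\item Let $(\cS,H,D)$ be a spectral triple of spectral dimension $p$ representing $\xi$. For every $x$ in the image of $K_*(C_0(X^u(Q)))\to K_*(S)$,
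\[
p\log\lambda\ge h+\limsup_{n\to+\infty}\tfrac1n\log|\langle\xi,\alpha_*^{-n}x\rangle| .
\]
\item Suppose that this image spans $K_*(S)\otimes\Q$, as it does for every shift of finite type. If $\xi$ has non-zero index pairing, then $(h+\gamma(\xi))/\log\lambda$ is the least spectral dimension of a spectral triple over $\cS$ representing $\xi$.
\item If a $\mu$-twisted spectral triple over $\cR$, with non-zero representation, has finite spectral dimension $p$, then $\mu^p\ge e^h$. In particular, the dimension in Theorem \ref{ruelle}(1) is the least possible for the twist $\lambda$, and $\mu=1$ is impossible.
\end{enumerate}
\end{theorem}

\begin{proof}
Throughout, fix $s>p$.

(1) We may assume that $x$ comes from $X^u(q)$ for a single $q\in Q$. Regular functions are dense and closed under holomorphic functional calculus, so $x=[y]$ with $y=y_0+y'$ as in Lemma \ref{index}. Take $K$, $O$ and the holonomies $\tau_1,\dots,\tau_m$ from Lemma \ref{copies}. Replacing $x$ by $\alpha_*^{-l}x$, for a large multiple $l$ of the period of $q$, we may assume that $y'$ is supported in $K$. For $n$ as in that lemma put
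\[
y_n=y_0+\sum_{i=1}^my'\circ\tau_i^{-1}\circ\varphi^n .
\]
The summands have disjoint supports in $K$. Transport by a holonomy is conjugation by an open bisection of $G^s$, and so preserves classes in $K_*(S)$. Hence $[y_n]=m\,\alpha_*^{-n}x$.

The maps $\tau_i$ and $\tau_i^{-1}=[\,\cdot\,,q]$ are restrictions of the bracket. The argument for invariance of regularity under holonomy therefore bounds $\|y'\circ\tau_i^{-1}\|_\lambda$ uniformly in $i$ and $n$. Composition with $\varphi^n$ costs a factor $C\lambda^n$. At most two summands contribute to the difference of the values at any two points, so $\|y_n-y_0\|_\lambda\le C\lambda^n$.

Let $j_0$ bound the gaps in Lemma \ref{copies}, and put $K'=\bigcup_{0\le j\le j_0}\varphi^{-j}K$. The regular functions supported in $K'$ form a Banach space, on which $f\mapsto[D,f]$ has closed graph. Thus $\|[D,\alpha^{-j}(y_n)]\|\le C\lambda^n$ for $0\le j\le j_0$. Lemma \ref{index} gives
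\[
ce^{hn}\,|\langle\xi,\alpha_*^{-n-j}x\rangle|\le C\lambda^{ns}.
\]
Every large integer has the form $n+j$, and (1) follows.

(2) Choose the basis $x_1,\dots,x_k$ in the image. For each $n$ the elements $\alpha_*^{-n}x_j$ also form a rational basis, so at least one $\langle\xi,\alpha_*^{-n}x_j\rangle$ is a non-zero integer. The largest of the limits superior in (1), over $x=x_1,\dots,x_k$, is therefore non-negative and equal to $\gamma(\xi)$. Now combine (1) with Theorem \ref{main}. For a shift of finite type, $S$ is an AF algebra with diagonal $C_0(X^u(Q))$, so the map on $K$-theory is onto.

(3) Fix $n$ as in Lemma \ref{copies}, and choose a regular function $0\le f\le1$, supported in $O$ and equal to $1$ on $K$. Let $T_i=u^{-n}(\tau_i,f)\in\cR$. Let $H_K\subset H$ be the spectral subspace of $K$ for the representation of $C_0(X^u(Q))$. The $T_i$ are contractions with orthogonal ranges, each maps $H_K$ isometrically into $H_K$, and $DT_i-\mu^nT_iD$ is bounded.

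Suppose that $\|D\eta\|\le R\|\eta\|$ on a finite dimensional subspace $\mathcal{V}\subset H_K\cap\dom D$. Then $\bigoplus_iT_i\mathcal{V}$ has dimension $m\dim\mathcal{V}$ and satisfies the same condition with $\mu^nR+C$ in place of $R$. Since $R^s$ is simple the representation is faithful, so $H_K\cap\dom D\ne0$. Iterating gives subspaces of dimension $m^l$ with $R=O(l\mu^{nl})$. By Jensen's inequality,
\[
\infty>\Tr\big(f(1+D^2)^{-s/2}f\big)\ge c\,m^l(l\mu^{nl})^{-s}\qquad(l\ge1).
\]
Hence $\mu^{ns}\ge m\ge ce^{hn}$. Let $n\to\infty$ and then $s\to p$.
\end{proof}

For example, the golden mean shift has $K_0(S)=\Z^2$, and $\alpha_*$ has eigenvalues $e^h$ and $-e^{-h}$, with irrational eigenlines. Every non-zero $\xi\in K^0(S)=\operatorname{Hom}(\Z^2,\Z)$ has $\gamma(\xi)=h$. The least dimension of a spectral triple over $\cS$ in such a class is therefore exactly $2h/\log\lambda$, twice the dimension found in \cite{Whi}.

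We have not determined the least dimension for classes with zero index pairing, or for classes whose growth rate is not detected on the unit space $X^u(Q)$. For those, Theorem \ref{main} gives an upper bound, and we leave the exact value open.

\begin{thebibliography}{99}

\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{CGRS} A. Carey, V. Gayral, A. Rennie and F. Sukochev, \emph{Index theory for locally compact noncommutative geometries}, Mem. Amer. Math. Soc. \textbf{231} (2014).

\bibitem{Con} A. Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.

\bibitem{CM} A. Connes and H. Moscovici, \emph{Type III and spectral triples}, arXiv:math/0609703.

\bibitem{Cun} J. Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math. \textbf{113} (1981), 181--197.

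\bibitem{DGL} R. J. Deeley, M. Goffeng and L. Lorenzo, \emph{Finite-summability in the noncommutative geometry of crossed products}, arXiv:2611.19583.

\bibitem{DGMW} R. J. Deeley, M. Goffeng, B. Mesland and M. F. Whittaker, \emph{Wieler solenoids, Cuntz--Pimsner algebras and $K$-theory}, arXiv:1606.05449.

\bibitem{Ger} D. M. Gerontogiannis, \emph{On finitely summable Fredholm modules from Smale spaces}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2112.02371.

\bibitem{GWZ} D. M. Gerontogiannis, M. F. Whittaker and J. Zacharias, \emph{A geometric representative for the fundamental class in $KK$-duality of Smale spaces}, arXiv:2205.13395.

\bibitem{GM} M. Goffeng and B. Mesland, \emph{Spectral triples and finite summability on Cuntz--Krieger algebras}, Doc. Math. \textbf{20} (2015), 89--170.

\bibitem{GMR} M. Goffeng, B. Mesland and A. Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.

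\bibitem{HR} N. Higson and J. Roe, \emph{Analytic $K$-homology}, Oxford Univ. Press, 2000.

\bibitem{KPW} J. Kaminker, I. F. Putnam and M. F. Whittaker, \emph{$K$-theoretic duality for hyperbolic dynamical systems}, J. Reine Angew. Math. \textbf{730} (2017), 263--299.

\bibitem{KP} D. B. Killough and I. F. Putnam, \emph{Bowen measure from heteroclinic points}, Ergodic Theory Dynam. Systems \textbf{32} (2012); arXiv:1104.1156.

\bibitem{PY} V. Proietti and M. Yamashita, \emph{Homology and $K$-theory of dynamical systems III. Beyond stably disconnected Smale spaces}, arXiv:2207.03118.

\bibitem{Put} I. F. Putnam, \emph{$C^*$-algebras from Smale spaces}, Canad. J. Math. \textbf{48} (1996), 175--195.

\bibitem{PS} I. F. Putnam and J. Spielberg, \emph{The structure of $C^*$-algebras associated with hyperbolic dynamical systems}, J. Funct. Anal. \textbf{163} (1999), 279--299.

\bibitem{Rue} D. Ruelle, \emph{Thermodynamic formalism}, Addison-Wesley, 1978.

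\bibitem{RS} D. Ruelle and D. Sullivan, \emph{Currents, flows and diffeomorphisms}, Topology \textbf{14} (1975), 319--327.

\bibitem{Tu} J.-L. Tu, \emph{La conjecture de Baum--Connes pour les feuilletages moyennables}, $K$-Theory \textbf{17} (1999), 215--264.

\bibitem{Whi} M. F. Whittaker, \emph{Spectral triples for hyperbolic dynamical systems}, arXiv:1011.3292.

\end{thebibliography}

\end{document}
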